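\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\renewcommand{\proofname}{{\bf Proof}}

\def\al{\alpha}
\def\de{\delta}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\G{\Gamma}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\EE{{\mathbf E}}
\def\VV{{\mathbf V}}
\def\A{{\mathcal A}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\PP{{\mathcal P}}
\def\QQ{{\mathcal Q}}
\def\bM{{\mathbb M}}
\def\oo{{\mathrm o}}
\def\te{{\mathrm t}}
\def\one{{\mathbf 1}}
\def\wt{\widetilde}
\def\wh{\widehat}

\title{Aubry--Mather theory on arbitrary graphs}
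\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Mather's $\al$ function equals the critical value on every connected graph, finite or not, for every convex coercive Hamiltonian, and we find all the minimizing measures. We determine when such measures exist in every cohomology class, and for which non-convex Hamiltonians the equality survives. Existence can fail on infinite graphs, but for an open dense set of bounded perturbations the Mather and Aubry sets consist of one circuit or one equilibrium.
\end{abstract}

\maketitle

\section{Introduction}

A convex Hamiltonian selects a distinguished energy level in two ways. One can minimize the average Lagrangian action over a suitable class of probability measures, as in the work of Mather \cite{Mather} and Ma\~n\'e \cite{Mane}. One can also look for the lowest level at which the Hamilton--Jacobi equation has a subsolution, as in {\it weak KAM theory} \cite{Fathi, FS}. On a compact manifold the two procedures give the same number, up to sign, and the minimizing measures are carried by the Aubry set.

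Siconolfi and Sorrentino \cite{SS} established this duality on graphs, building on their weak KAM theory for networks \cite{SS18}. They consider a finite graph without loops, whose edges carry strictly convex, differentiable and superlinear Hamiltonians. Their main result \cite[Theorem 8.1]{SS} identifies Mather's $\al$ function with the critical value and places the irreducible Mather measures on circuits of zero intrinsic length. It also gives a converse for circuits along which the speed does not vanish.

In this article we determine how far that theorem extends.

\subsection*{Motivations and significance}

Finiteness is regarded in \cite{SS} as a structural assumption, and Mather measures are obtained there by compactness. Infinite graphs have since been studied on the PDE side. Pozza, Siconolfi and Sorrentino \cite{PSS} homogenize equations on periodic networks, using Mather measures on the finite base graph. Wang \cite{Wang} develops weak KAM theory on infinite locally finite networks, under uniform bounds on the Hamiltonians, and writes the critical value as a supremum over circuits. Parallel facts for infinite max-plus matrices are found in Akian, Gaubert and Walsh \cite{AGW}. The last two works show that critical circuits may be missing. Their subject is the solutions of the equation, and one would like to know what becomes of the minimization over measures.

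The other assumptions also have a cost. To obtain a strictly convex Hamiltonian from a network, \cite[Appendix A]{SS} asks that the minimum of the Hamiltonian in the momentum variable be constant along the arcs, or at least along those where it is largest. This excludes typical mechanical systems. Moreover, even on finite graphs, the Mather set can be smaller than the Aubry set at the minimum of $\al$ \cite[Remark 8.4]{SS}, and it is natural to ask when this happens.

\subsection*{Main contributions}

Our main result, Theorem \ref{main}, holds on {\it any} connected graph, for {\it any} Hamiltonian that is convex and coercive on each edge. The graph may be uncountable and have loops and vertices of infinite degree, and nothing is required uniformly in the edges. We prove that $\al$ is the critical value, describe all Mather measures, and give necessary and sufficient conditions for their existence and for Mather's graph property. The two remaining assumptions cannot be dropped. Theorem \ref{nonconvex} says exactly which non-convex Hamiltonians satisfy the duality, and Example \ref{noncoercive} deals with coercivity.

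One would also like Mather measures to exist whenever $\al$ is finite, as they do on finite graphs. This is false on {\it every} graph with infinite Betti number, and Theorem \ref{exist} gives the exact condition. We also list the sets that occur as Mather sets above the minimal level (Proposition \ref{list}). For differentiable Hamiltonians we decide when the Mather and Aubry sets agree in all classes (Theorem \ref{equal}).

Existence is restored generically, in a strong form. Theorem \ref{generic} states that, for an open dense set of bounded perturbations of the Lagrangian, the Mather and Aubry sets coincide and consist of one circuit or one equilibrium. This again holds on any graph. If speeds are bounded on bounded energy ranges, it is enough to perturb by potentials, which gives the analogue for graphs of Ma\~n\'e's conjecture \cite{Mane, FR}. Without such a bound the statement for potentials is false (Example \ref{fast}). The closest results we know belong to ergodic optimization: generic periodicity for expanding maps of compact spaces \cite{Contreras} and, on countable Markov shifts, existence for coercive potentials \cite{BF} and dense periodic optimization \cite{GG}.

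Several ingredients are borrowed. The framework, and the use of a subsolution to calibrate the action, come from \cite{SS}. The circuit criterion for subsolutions is in \cite{SS18, Wang, AGW}. The decomposition of summable flows into circuits is known in probability \cite{GV, BFG}, and convex duality for flows on finite graphs is classical \cite{Rock}. We include proofs of the versions that we need. The minimization with prescribed homology is not discussed here.

\subsection{Organization of the article}

{\bf Sections \ref{sgraph}, \ref{sham} and \ref{smeas}} introduce graphs, Hamiltonians and closed measures, together with a notion of action that makes sense for unbounded data. {\bf Section \ref{skam}} collects the facts on subsolutions. The main theorem is proved in {\bf Section \ref{smain}}, and {\bf Section \ref{ssets}} studies its consequences as the cohomology class varies. Generic properties are treated in {\bf Section \ref{sgen}}, and the necessity of the assumptions in {\bf Section \ref{ssharp}}. {\bf Appendix \ref{anet}} shows how the results apply to networks, and {\bf Appendix \ref{adec}} contains the proof of the decomposition of closed measures.

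\section{Preliminaries on graphs}\label{sgraph}

\subsection{Terminology}
We keep the notation of \cite{SS}. A graph $\G=(\VV,\EE)$ has a set $\VV$ of vertices, a set $\EE\neq\emptyset$ of directed edges, an origin map $\oo:\EE\to\VV$, and an involution $e\mapsto -e$ of $\EE$ without fixed points. We put $\te(e):=\oo(-e)$. A {\it path} is a finite sequence $(e_i)_{i=1}^M$ with $\te(e_i)=\oo(e_{i+1})$ for $i<M$, and a {\it cycle} is a path with $\te(e_M)=\oo(e_1)$. Our only assumption on $\G$ is
\begin{itemize}
\item[{\bf (G)}] any two vertices are joined by a path.
\end{itemize}

A {\it circuit} is a cycle whose edges have distinct origins, and we identify it with its set of edges. The edges of a cycle, counted with multiplicity, can be grouped into circuits. A circuit containing two opposite edges has the form $(e,-e)$. All other circuits are called {\it proper}.

\subsection{Homology and cohomology}
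A {\it cochain} is any function $\om:\EE\to\R$ with $\om(-e)=-\om(e)$. For $f:\VV\to\R$ we set $df(e):=f(\te(e))-f(\oo(e))$. A cochain has the form $df$ if and only if its sum along every circuit is zero. The quotient of the space of cochains by those of the form $df$ is $H^1(\G,\R)$. No growth condition is imposed on $\om$ or $f$.

The space $H_1(\G,\R)$ consists of the finite linear combinations of edges with zero boundary, where $-e$ is identified with the opposite of $e$. It is spanned by the proper circuits, and its dimension is the {\it Betti number} of $\G$.

\section{Convex Hamiltonians and their Lagrangians}\label{sham}

A {\it Hamiltonian} is a family of functions $\HH(e,\cdot):\R\to\R$ with $\HH(-e,-p)=\HH(e,p)$. Except in Section \ref{ssharp}, we assume for each $e$ that
\begin{itemize}
\item[{\bf (H1)}] $\HH(e,\cdot)$ is convex;
\item[{\bf (H2)}] $\HH(e,p)\to+\infty$ as $|p|\to\infty$.
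\end{itemize}
We set
\[
a_e:=\min\HH(e,\cdot)=a_{-e},\qquad a_0:=\sup_{e\in\EE}a_e\in(-\infty,+\infty],
\]
and $\si(e,a):=\max\{p\mid \HH(e,p)\le a\}$ for $a\ge a_e$. The $a$--sublevel of $\HH(e,\cdot)$ is then $[-\si(-e,a),\si(e,a)]$, so that
\begin{equation}\label{width}
\si(e,a)+\si(-e,a)\ge0,\qquad\hbox{with strict inequality if } a>a_e.
\end{equation}
The function $\si(e,\cdot)$ is the inverse of $\HH(e,\cdot)$ restricted to the right of its largest minimizer. It is therefore continuous, concave and strictly increasing on $[a_e,+\infty)$.

The {\it speeds} of $e$ at level $a\ge a_e$ are the elements of
\[
\QQ(e,a):=\partial\HH(e,\si(e,a))\cap(0,+\infty),
\]
where $\partial$ is the subdifferential in $p$. This set is nonempty if $a>a_e$. For $a=a_e$ it is nonempty exactly when the right derivative of $\HH(e,\cdot)$ at $\si(e,a_e)$ is positive.

The {\it Lagrangian} is
\[
\LL(e,q):=\sup_{p\in\R}\big(pq-\HH(e,p)\big)\in(-\infty,+\infty].
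\]
In particular $\LL(e,0)=-a_e$.

\begin{Lemma}\label{fenchel}
Let $\HH(e,p)\le a$ and $q\ge0$. Then $\LL(e,q)-pq+a\ge0$. Equality holds if and only if either $q=0$ and $a=a_e$, or $p=\si(e,a)$ and $q\in\QQ(e,a)$.
\end{Lemma}

\begin{proof}
For $q=0$ the expression equals $a-a_e$. For $q>0$ we write it as the sum of the non-negative terms $\LL(e,q)+\HH(e,p)-pq$ and $a-\HH(e,p)$. Both vanish if and only if $q\in\partial\HH(e,p)$ and $\HH(e,p)=a$. A positive subgradient at $p$ makes $\HH(e,\cdot)$ larger to the right of $p$, so that $p=\si(e,a)$ in this case.
\end{proof}

For a cochain $\om$ we put $\HH^\om(e,p):=\HH(e,p+\om(e))$. The associated objects are
\[
\LL^\om(e,q)=\LL(e,q)-q\,\om(e),\qquad \si^\om(e,a)=\si(e,a)-\om(e),
\]
while $a_e$ and $\QQ(e,a)$ do not change. The {\it intrinsic length} $\si^\om(\xi,a)$ of a path $\xi$ is the sum of $\si^\om(\cdot,a)$ over its edges. For a cycle it depends only on the class of $\om$.

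\section{Closed measures and their action}\label{smeas}

\subsection{Basic definitions}
The tangent bundle $T\G$ is the union of the fibers $\R^+_e:=\{e\}\times[0,+\infty)$, with $(e,0)$ identified with $(-e,0)$. By a measure on $T\G$ we mean a countable sum of Borel measures on fibers, and supports are taken fiber by fiber. The {\it flux} of a measure $\mu$ is
\[
m_\mu(e):=\int_{\R_e^+}q\,d\mu .
\]
A function $m:\EE\to[0,+\infty)$ is {\it balanced} if $\sum_e m(e)<\infty$ and
\[
\sum_{\oo(e)=x}m(e)=\sum_{\te(e)=x}m(e)\qquad\hbox{for all } x\in\VV.
\]
Equivalently, $m$ is summable and $\sum_e m(e)\,df(e)=0$ for all bounded $f$.

\begin{Definition}
A probability measure on $T\G$ is {\it closed} if its flux is balanced. The convex set of closed measures is denoted by $\bM$, and its extremal points are called {\it irreducible}.
\end{Definition}

As in \cite{SS}, closed measures have finite first moment. The next lemma lets us test them against unbounded functions.

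\begin{Lemma}\label{trunc}
Let $\mu\in\bM$ and $f:\VV\to\R$. If the negative part of $(e,q)\mapsto q\,df(e)$ is $\mu$--integrable, then this function is integrable and its integral is zero.
\end{Lemma}

\begin{proof}
Let $f_n:=\max\{-n,\min\{f,n\}\}$. Since $f_n$ is bounded, we have $\sum_e m_\mu(e)(df_n(e))^+=\sum_e m_\mu(e)(df_n(e))^-$. The quantities $(df_n(e))^\pm$ increase to $(df(e))^\pm$, and monotone convergence gives the same identity for $f$.
\end{proof}

\subsection{Occupation measures}
Given a circuit $\xi=(e_i)_{i=1}^M$ and $\mathbf q=(q_i)\in(0,+\infty)^M$, the corresponding {\it occupation measure} is
\[
\mu_{\xi,\mathbf q}:=\frac1{T(\mathbf q)}\sum_{i=1}^M\frac1{q_i}\,\de(e_i,q_i),\qquad T(\mathbf q):=\sum_{i=1}^M\frac1{q_i},
\]
where $\de(e,q)$ is the Dirac mass at $(e,q)$. Its flux is $\one_\xi/T(\mathbf q)$, so it is closed. The measures $\de(e,0)$ are closed too. The following statement extends \cite[Theorem 6.6]{SS} to all closed measures on all graphs.

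\begin{Theorem}\label{dec}\hfill
\begin{itemize}
\item[{\bf (i)}] Every $\mu\in\bM$ can be written as
\begin{equation}\label{bary}
\mu=\sum_e\la_e\,\de(e,0)+\sum_k\int\mu_{\xi_k,\mathbf q}\,d\nu_k(\mathbf q),
\end{equation}
where both sums are countable, $\la_e\ge0$, the $\xi_k$ are circuits and the $\nu_k$ are finite measures. In particular, every edge with positive flux lies on a circuit of edges with positive flux.
\item[{\bf (ii)}] The irreducible measures are the $\de(e,0)$ and the $\mu_{\xi,\mathbf q}$.
\end{itemize}
\end{Theorem}

We postpone the proof to Appendix \ref{adec}.

\subsection{Mather measures}
On an infinite graph the integrability of $\LL^\om$ depends on $\om$, and not only on its class. We therefore proceed as follows.

\begin{Definition}
Let $c\in H^1(\G,\R)$. A measure $\mu\in\bM$ has {\it finite action} for $c$ if $\LL^\om$ is $\mu$--integrable for some representative $\om$ of $c$. Its action is then $A_c(\mu):=\int\LL^\om\,d\mu$. We set
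\[
\al(c):=-\inf A_c(\mu)\in[a_0,+\infty],
\]
the infimum being over closed measures of finite action, and we call the minimizers {\it Mather measures}. The {\it Mather set} $\wt\MM_c$ is the union of their supports, and $\MM_c$ is the set of edges whose fiber meets $\wt\MM_c$.
\end{Definition}

By Lemma \ref{trunc}, two representatives for which $\LL^\om$ is integrable give the same value of $A_c(\mu)$. The bound $\al(c)\ge a_0$ comes from $A_c(\de(e,0))=-a_e$. On finite graphs these are the definitions of \cite{SS}.

\section{Weak KAM background}\label{skam}

Let $\om$ represent $c$. A function $u:\VV\to\R$ is a {\it subsolution} at level $a\in\R$ if $\HH^\om(e,du(e))\le a$ for all $e$. This means that $a\ge a_0$ and
\[
du(e)\le\si^\om(e,a)\qquad\hbox{for all } e\in\EE.
\]
We call an edge {\it tight} for $u$ if equality holds. The {\it critical value} $\wt\al(c)$ is the infimum of the levels admitting a subsolution, or $+\infty$ if there is none. It does not depend on the representative. Subsolutions are the right objects for this definition, because on infinite locally finite graphs solutions also exist above the critical level \cite{Wang}.

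The first item below is \cite[Proposition 5.5]{Wang} in the locally finite case, and the argument is the same.

\begin{Proposition}\label{sub}\hfill
\begin{itemize}
\item[{\bf (i)}] A real number $a\ge a_0$ admits a subsolution if and only if $\si^\om(\xi,a)\ge0$ for all circuits $\xi$. If $\wt\al(c)$ is finite, there is a subsolution at level $\wt\al(c)$.
\item[{\bf (ii)}] Let $u$ be a subsolution at level $a$. A circuit $\xi$ has $\si^\om(\xi,a)=0$ if and only if all its edges are tight. If such a circuit exists, or if $a_e=a$ for some $e$, then $a=\wt\al(c)$.
\end{itemize}
\end{Proposition}

\begin{proof}
For a subsolution $u$ and a circuit $\xi$, the length $\si^\om(\xi,a)$ is the sum of the non-negative numbers $\si^\om(e,a)-du(e)$, $e\in\xi$. This gives the necessity in (i). It also gives (ii), since $\si^\om(\xi,\cdot)$ is strictly increasing.

Conversely, if all circuits have non-negative length, so do all cycles. Fix $x_0\in\VV$ and let $u(x)$ be the infimum of the lengths of the paths from $x_0$ to $x$. Closing these paths with one fixed path from $x$ to $x_0$ shows that $u(x)>-\infty$. Appending an edge $e$ gives $du(e)\le\si^\om(e,a)$. Finally, the condition on circuits is closed in $a$.
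\end{proof}

\begin{Definition}\label{aubry}
Assume that $a:=\wt\al(c)$ is finite. An edge $e$ is a {\it rest edge} if $a_e=a$, and it is {\it passable} if $\QQ(e,a)\ne\emptyset$. A circuit $\xi$ is {\it critical} if $\si^\om(\xi,a)=0$. The {\it Aubry set} $\A_c$ consists of the rest edges and the edges of the critical circuits. We denote by $\PP_c$ the union of the critical circuits all of whose edges are passable.
\end{Definition}

Every edge that is not a rest edge is passable. If $\HH$ is differentiable, no rest edge is passable. If $\HH$ is strictly convex, a rest edge $e$ satisfies $\si(e,a)+\si(-e,a)=0$, so that $\A_c$ is the Aubry set of \cite{SS}.

\section{Minimal action and the critical value}\label{smain}

\begin{Theorem}\label{main}
Let $\G$ be a connected graph, let $\HH$ satisfy {\bf (H1)}, {\bf (H2)}, and let $c\in H^1(\G,\R)$.
\begin{itemize}
\item[{\bf (i)}] We have $\al(c)=\wt\al(c)$, whether or not this value is finite. The infimum defining $\al(c)$ can be restricted to irreducible measures.
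\end{itemize}
Assume now that $a:=\al(c)$ is finite.
\begin{itemize}
\item[{\bf (ii)}] The Mather set is
\begin{equation}\label{formula}
\wt\MM_c=\{(e,0)\mid a_e=a\}\cup\{(e,q)\mid e\in\PP_c,\ q\in\QQ(e,a)\},
\end{equation}
and a closed measure is a Mather measure if and only if it is carried by this set.
\item[{\bf (iii)}] The irreducible Mather measures are the $\de(e,0)$ with $e$ a rest edge, and the $\mu_{\xi,\mathbf q}$ with $\xi=(e_i)$ critical and $q_i\in\QQ(e_i,a)$ for all $i$. Every Mather measure is a superposition \eqref{bary} of these.
\item[{\bf (iv)}] The set $\MM_c$ consists of $\PP_c$ and the rest edges. Hence $\MM_c\subseteq\A_c$, with equality if there are no rest edges, and Mather measures exist if and only if $\A_c\neq\emptyset$.
\item[{\bf (v)}] The graph property, namely that each fiber contains at most one point of $\wt\MM_c$, holds if and only if $\HH(e,\cdot)$ is differentiable at $\si(e,a)$ for all $e\in\PP_c$.
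\end{itemize}
\end{Theorem}

\begin{proof}
We first show that $\al(c)\le\wt\al(c)$, for which we can assume that $a:=\wt\al(c)$ is finite. Adding to a representative of $c$ the differential of a subsolution at level $a$, we obtain a representative $\om$ for which $0$ is a subsolution. By Lemma \ref{fenchel},
\begin{equation}\label{pos}
\LL^\om+a\ge0\qquad\hbox{on } T\G.
\end{equation}
Let $\mu\in\bM$ have finite action, say $\LL^{\om+df}$ is integrable. Then
\[
q\,df(e)=\LL^\om(e,q)-\LL^{\om+df}(e,q)\ge-a-\LL^{\om+df}(e,q)
\]
almost everywhere. By Lemma \ref{trunc}, $q\,df$ is integrable. Hence so is $\LL^\om$, and
\begin{equation}\label{cal}
A_c(\mu)=-a+\int(\LL^\om+a)\,d\mu\ge-a.
\end{equation}

For the opposite inequality, let $\om$ be any representative and let $b<\wt\al(c)$ be real. We look for an irreducible measure with action less than $-b$. If $b<a_0$, some $\de(e,0)$ will do. If $b\ge a_0$, Proposition \ref{sub} gives a circuit $\xi=(e_i)$ with $\si^\om(\xi,b)<0$. By continuity, $\si^\om(\xi,b')<0$ for some $b'>b$. Since $b'>a_{e_i}$, we can choose $q_i\in\QQ(e_i,b')$. Lemma \ref{fenchel} gives $\LL^\om(e_i,q_i)=q_i\,\si^\om(e_i,b')-b'$, whence
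\[
A_c(\mu_{\xi,\mathbf q})=\frac{\si^\om(\xi,b')}{T(\mathbf q)}-b'<-b.
\]
This proves (i).

We go back to the representative satisfying \eqref{pos}, and ``tight'' will refer to the subsolution $0$. Let $\NN$ be the right-hand side of \eqref{formula}. By \eqref{cal}, a closed measure is a Mather measure if and only if it is carried by the zero set of $\LL^\om+a$. By Lemma \ref{fenchel} this set is
\[
\mathcal Z=\{(e,0)\mid a_e=a\}\cup\{(e,q)\mid e\hbox{ tight},\ q\in\QQ(e,a)\}.
\]
The edges of critical circuits are tight, so $\NN\subseteq\mathcal Z$. Conversely, let $\mu\in\bM$ be carried by $\mathcal Z$. All its edges with positive flux are tight and passable. By Theorem \ref{dec} each of them lies on a circuit of such edges, and this circuit is critical. These edges thus belong to $\PP_c$, and $\mu$ is carried by $\NN$. We have shown that the Mather measures are the closed measures carried by $\NN$.

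The irreducible measures carried by $\NN$ are those listed in (iii). If a Mather measure is written as in \eqref{bary}, almost every term is carried by $\NN$. This proves (iii).

Every point of $\NN$ is an atom of one of the measures in (iii). Moreover $\NN$ is closed in each fiber. Indeed, $\QQ(e,a)$ is compact if $a_e<a$, and $\QQ(e,a)\cup\{0\}$ is compact if $a_e=a$. Therefore $\wt\MM_c=\NN$, which completes (ii).

Item (iv) follows from \eqref{formula}, since in the absence of rest edges every edge is passable and $\PP_c=\A_c$.

For (v), only the fibers over $e\in\PP_c$ matter. If $\HH(e,\cdot)$ is not differentiable at $\si(e,a)$, then $\QQ(e,a)$ is a non-degenerate interval. If it is differentiable there, then $\QQ(e,a)$ is one positive number. In this case $\si(e,a)$ is not a minimizer, so that $a_e<a$ and $(e,0)\notin\wt\MM_c$.
\end{proof}

\begin{Remark}
Under the assumptions of \cite{SS}, an edge of $\A_c$ is passable exactly when the speed denoted there by $\QQ_c(e)$ is not zero. Theorem \ref{main} then contains \cite[Theorem 8.1, Corollary 8.3 and Theorem 8.5]{SS}, and identifies $\MM_c$ also at the minimum of $\al$.
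\end{Remark}

\section{Properties of Mather sets}\label{ssets}

In this section we assume $a_0<+\infty$, since otherwise $\al\equiv+\infty$. We fix a cochain $\om_0$ such that $\om_0(e)$ minimizes $\HH(e,\cdot)$ for each $e$. For $\om_0$ the function $0$ is a subsolution at level $a_0$, so that $\min\al=a_0$.

Given $F\subset\EE$ with $F\cap-F=\emptyset$ and numbers $b_e\ge a_e$ for $e\in F$, we define a cochain by
\begin{equation}\label{test}
\om(e)=-\om(-e)=\si(e,b_e)\quad\hbox{for } e\in F,\qquad \om=\om_0\quad\hbox{off } F\cup-F.
\end{equation}
If a level $a\ge a_0$ bounds all the $b_e$, then $0$ is a subsolution at level $a$. By \eqref{width} and strict monotonicity, an edge $e$ with $a_e<a$ is tight for it if and only if $e\in F$ and $b_e=a$.

\subsection{Existence of minimizers}

\begin{Theorem}\label{exist}
Mather measures exist for all classes $c$ with $\al(c)<+\infty$ if and only if the Betti number of $\G$ is finite and $a_e=a_0$ for some edge $e$. If the Betti number is infinite, then for every $a>a_0$ there is a class $c$ with $\al(c)=a$ and no Mather measure.
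\end{Theorem}

\begin{proof}
Assume the two conditions and let $\al(c)$ be finite. If $\al(c)=a_0$, there is a rest edge. Let $\al(c)>a_0$. The finitely many edges appearing in a basis of $H_1(\G,\R)$, with their opposites, contain all proper circuits, which are thus finite in number. If none were critical, then by continuity and \eqref{width} all circuits would have non-negative length at some level in $[a_0,\al(c))$. This contradicts Proposition \ref{sub}. In both cases $\A_c\ne\emptyset$, and Theorem \ref{main} applies.

If $a_e<a_0$ for all $e$, the class of $\om_0$ has critical value $a_0$, no rest edge and no edge tight for $0$. Its Aubry set is empty.

Finally, let the Betti number be infinite. It remains infinite after the removal of finitely many edges. We can therefore choose proper circuits $\xi_n$ such that the sets $\xi_n\cup-\xi_n$ are pairwise disjoint. Take $b_n\in(a_0,a)$ with $b_n\to a$, and use \eqref{test} with $F=\bigcup_n\xi_n$ and $b_e=b_n$ on $\xi_n$. Since $\si^\om(\xi_n,b_n)=0$, the critical value is at least $b_n$ for every $n$, and so it equals $a$. At this level there are no rest edges and no edges tight for $0$. The Aubry set is again empty.
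\end{proof}

\subsection{The sets that occur}
Above the minimal level, the possible Mather sets depend on $\G$ alone. The next statement is in the spirit of the description, due to Babenko and Balacheff \cite{BB}, of the stable norm ball of a finite graph in terms of circuits.

\begin{Proposition}\label{list}
Let $a\in(a_0,+\infty)$ and $\emptyset\ne F\subset\EE$. There is a class $c$ with $\al(c)=a$ and $\MM_c=F$ if and only if $F$ is a union of circuits and $F\cap-F=\emptyset$.
\end{Proposition}

\begin{proof}
At level $a$ there are no rest edges, so $\MM_c$ is the union of the critical circuits. By \eqref{width}, two opposite edges cannot both be tight for a subsolution. Conversely, given $F$, use \eqref{test} with $b_e=a$. The tight edges are exactly those of $F$, and we conclude by Proposition \ref{sub} (ii).
\end{proof}

\subsection{Mather sets and Aubry sets}
The example in \cite[Remark 8.4]{SS} is an instance of the only possible obstruction.

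\begin{Theorem}\label{equal}
Let $\HH$ be differentiable. Then $\MM_c=\A_c$ for all classes with $\al(c)<+\infty$ if and only if no circuit contains both an edge with $a_e=a_0$ and an edge with $a_e<a_0$.
\end{Theorem}

\begin{proof}
Only the classes with $\al(c)=a_0$ need to be examined. If there is no such circuit, a critical circuit consists entirely of rest edges or entirely of passable edges. In both cases it lies in $\MM_c$.

Conversely, let $\xi$ contain edges of both kinds. It is proper, because $a_e=a_{-e}$. Use \eqref{test} with $F=\xi$ and $b_e=a_0$. The class $c$ so obtained has $\al(c)=a_0$ and $\xi\subseteq\A_c$. Since rest edges are not passable, the edges that are both tight and passable are those of $\xi$ with $a_e<a_0$. They form a proper subset of $\xi$, which contains no circuit. Thus $\PP_c=\emptyset$, and these edges belong to $\A_c\setminus\MM_c$.
\end{proof}

\section{Generic Mather measures}\label{sgen}

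\subsection{Perturbations}
A {\it potential} is a bounded function $\varphi:\EE\to\R$ with $\varphi(-e)=\varphi(e)$. A {\it toll} is a bounded function $\kappa:\EE\to[0,+\infty)$. Both are measured in the supremum norm. We set
\[
\HH_{\varphi,\kappa}(e,p):=\varphi(e)+\min\{\HH(e,p')\mid p-\kappa(e)\le p'\le p+\kappa(-e)\}.
\]
This Hamiltonian satisfies {\bf (H1)} and {\bf (H2)}, and it is differentiable if $\HH$ is. For $q\ge0$ its Lagrangian is
\[
\LL(e,q)-\varphi(e)+\kappa(e)\,q,
\]
so that $\kappa(e)$ is a price paid at each crossing of $e$. The minima become $a_e+\varphi(e)$, and the lengths become
\begin{equation}\label{pert}
\si(e,a-\varphi(e))+\kappa(e).
\end{equation}
A finite critical value stays finite. For part of the next theorem we use a bound on the speeds:
\begin{itemize}
\item[{\bf (H3)}] for each $a\in\R$ there is $\Lambda>0$ such that every $\HH(e,\cdot)$ is $\Lambda$--Lipschitz on its $a$--sublevel.
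\end{itemize}
It holds whenever there are only finitely many different functions $\HH(e,\cdot)$. It is preserved by adding a potential and by passing to $\HH^\om$.

We call an Aubry set {\it simple} if it is a pair $\{e,-e\}$ of rest edges, or a proper circuit without rest edges. By Theorem \ref{main}, we then have $\MM_c=\A_c\neq\emptyset$. If in addition the Hamiltonian is differentiable, there is exactly one Mather measure, and it is irreducible.

\begin{Theorem}\label{generic}
Let $\G$ be a connected graph, let $\HH$ satisfy {\bf (H1)}, {\bf (H2)}, and let $\al(c)<+\infty$.
\begin{itemize}
\item[{\bf (i)}] On an open dense set of pairs $(\varphi,\kappa)$, the Aubry set of $\HH_{\varphi,\kappa}$ in the class $c$ is simple and locally constant.
\item[{\bf (ii)}] Under {\bf (H3)}, the same holds for $\HH+\varphi$ on an open dense set of potentials. Every potential can be moved into this set by an arbitrarily small change on finitely many edges.
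\end{itemize}
\end{Theorem}

The plan of closing an almost critical orbit and then isolating it is the usual one for Ma\~n\'e's conjecture, see \cite{FR, Contreras}. Here there may be no Aubry set to start from, and the lengths of all circuits may stay away from zero. The following lemma removes this difficulty. From now on we replace $\HH$ by $\HH^\om$, with $\om$ in the class $c$, and omit $\om$ from the notation.

\begin{Lemma}\label{local}
Let $\HH$ have finite critical value and let $\de>0$. There is a finite set $K=-K\subset\EE$ such that $\HH':=\HH+\de\one_K$, whose data we mark with a prime and whose critical value is $a'$, has one of the following properties:
\begin{itemize}
\item[{\bf (a)}] it has a rest edge;
\item[{\bf (b)}] $a_0'<a'$, and the infimum of $\si'(\xi,a')$ over proper circuits is $0$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $a$ be the critical value of $\HH$. By Theorem \ref{main} (i), some irreducible measure has action less than $-a+\de$. Let $K=-K$ be a finite set of edges whose fibers carry it. Its action for $\HH'$ is less than $-a$, so $a'>a$.

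Suppose that (a) fails. Off $K$ we have $a'_e=a_e\le a$, and $K$ is finite. Hence
\[
b_0:=\max\{a,a_0'\}<a'.
\]
Off $K$ we also have $\si'(e,b_0)\ge\si(e,a)$. A circuit uses each edge at most once, so every circuit $\xi$ satisfies
\[
\si'(\xi,b_0)\ge\si(\xi,a)-C\ge-C,\qquad C:=\sum_{e\in K}|\si'(e,b_0)-\si(e,a)|.
\]
For $b\in(b_0,a')$, Proposition \ref{sub} gives a circuit $\xi$ with $\si'(\xi,b)<0$, and $\xi$ is proper by \eqref{width}. By concavity,
\[
0\le\si'(\xi,a')\le\si'(\xi,b)+\frac{a'-b}{b-b_0}\big(\si'(\xi,b)-\si'(\xi,b_0)\big)\le C\,\frac{a'-b}{b-b_0}.
\]
Letting $b\to a'$ we obtain (b).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{generic}}]
Call a value of the parameter {\it stable} if the Aubry set is simple and is the same on a neighborhood of it. Stable values form an open set. Starting from any value, and given $\de>0$, we reach a stable one by changing the potential and the toll by at most $3\de$. In case (ii) the toll remains zero and the potential changes on finitely many edges. In case (i) we begin by adding the constant toll $2\de$, so that all the later decreases are allowed. At the start of each step, $\HH$ denotes the current Hamiltonian, $a$ its critical value, and $u$ a subsolution at level $a$.

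\smallskip
\noindent{\it Step 1: making the Aubry set nonempty.}
Apply Lemma \ref{local} and rename $\HH'$ as $\HH$. If (a) holds there is nothing more to do, so assume (b). Put $r(e):=\si(e,a)-du(e)\ge0$. The sum of $r$ along a circuit is its length at level $a$.

In case (i), choose a proper circuit $\xi$ with $\si(\xi,a)<\de$, and lower the toll of each $e\in\xi$ by $r(e)$. By \eqref{pert}, $u$ is still a subsolution at level $a$, and the edges of $\xi$ are now tight.

In case (ii), let $\Lambda$ be given by {\bf (H3)} at level $a$, and choose a proper circuit $\xi$ with
\[
\Lambda\,\si(\xi,a)<\min\{\de,\,a-a_0\}.
\]
For $e\in\xi$ we have $\HH(e,\cdot)\ge a-\Lambda r(e)>a_e$ on $[du(e),\si(e,a)]$. So $du(e)$ lies to the right of all minimizers of $\HH(e,\cdot)$. Add on $\pm e$ the potential $a-\HH(e,du(e))$, which belongs to $[0,\de)$. Again $u$ is still a subsolution at level $a$, and the edges of $\xi$ are now tight.

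In both cases Proposition \ref{sub} (ii) shows that the critical value is unchanged and that $\xi$ is critical.

\smallskip
\noindent{\it Step 2: isolation.}
If there is a rest edge $e_*$, put $K:=\{e_*,-e_*\}$ and $\xi:=\emptyset$. Otherwise let $\xi$ be a critical circuit, which is proper by \eqref{width}, and put $K:=\xi\cup-\xi$. Add the potential $\de\one_K$. In case (i), add also the toll $\de$ on all edges outside $\xi$. Denote the resulting lengths by $\si_1$. For $e\in K$ we have $\si_1(e,a+\de)\ge du(e)$, with equality on $\xi$. Moreover, there is $\theta>0$ such that
\begin{equation}\label{gap}
\si_1(e,a+\de/2)\ge du(e)+\theta\qquad\hbox{for all } e\notin K.
\end{equation}
In case (i) we can take $\theta=\de$. In case (ii), {\bf (H3)} at level $a+\de/2$ gives $\si(e,a+\de/2)-\si(e,a)\ge\de/(2\Lambda)$, and we take $\theta=\de/(2\Lambda)$.

\smallskip
\noindent{\it Step 3: stability.}
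We keep the $a$, $u$, $\xi$ and $K$ of Step 2. Change the potential by $\psi$ and the toll by $\eta$, both of norm at most $\eps<\de$, with $\eta=0$ in case (ii). The new lengths are
\[
\si_2(e,b)=\si_1(e,b-\psi(e))+\eta(e).
\]
Below, $o(1)$ denotes quantities that tend to $0$ with $\eps$, uniformly in $\psi$ and $\eta$. We define a level $b=a+\de+o(1)$ and a function $w:\VV\to\R$ with $\sup|w|=o(1)$.

If $\xi=\emptyset$, let $b:=a+\de+\psi(e_*)$ and $w:=0$. Then $b$ is the minimum of the new Hamiltonian on $e_*$. We have $du(\pm e_*)\le\si_2(\pm e_*,b)$, because in case (i) the toll $\de$ exceeds $\eps$.

If $\xi\ne\emptyset$, the function $\si_1(\xi,\cdot)$ is defined, continuous and strictly increasing near $a+\de$, where it vanishes. For small $\eps$ there is thus $b=a+\de+o(1)$ with $\si_2(\xi,b)=0$, and $b$ exceeds the new minima on $K$. The numbers $\si_2(e,b)-du(e)$, $e\in\xi$, are $o(1)$ and have zero sum. Taking partial sums, we find $w=o(1)$, vanishing off the vertices of $\xi$, such that
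\[
d(u+w)(e)=\si_2(e,b)\qquad\hbox{for } e\in\xi.
\]
By \eqref{width}, $d(u+w)<\si_2(\cdot,b)$ on $-\xi$.

In both situations, let $e\notin K$ and let $\eps$ be small, independently of $e$. The new minimum on $e$ is at most $a+\eps<b$, and $b-\psi(e)\ge a+\de/2$. By \eqref{gap},
\[
d(u+w)(e)\le du(e)+2\sup|w|<du(e)+\theta-\eps\le\si_2(e,b).
\]
So $u+w$ is a subsolution at level $b$, and no edge outside $K$ is tight. By Proposition \ref{sub} (ii), $b$ is the critical value. The Aubry set is $\{e_*,-e_*\}$ in the first situation and $\xi$ in the second, for all small $\psi$ and $\eta$.
\end{proof}

\subsection{Potentials alone are not enough}
Without {\bf (H3)}, item (ii) fails even if each $\HH(e,\cdot)$ is strictly convex, differentiable and superlinear.

\begin{Example}\label{fast}
Take two vertices $x$, $y$, edges $e_n$ from $x$ to $y$ for $n\ge1$, and an edge $f$ from $y$ to $x$. Let $c=0$, $\HH(f,p)=(p+3)^2$ and
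\[
\HH(e_n,p)=\begin{cases}(p-1/n)^2&\hbox{if } p\le1/n,\\ n^4(p-1/n)^2&\hbox{if } p\ge1/n.\end{cases}
\]
Let $\sup|\varphi|<4$. If $u$ is a subsolution for $\HH+\varphi$ at level $a$, then
\[
u(y)-u(x)\le\frac1n+\frac{\sqrt{a-\varphi(e_n)}}{n^2}\qquad\hbox{for all } n.
\]
Hence $du(f)\ge0$ and $a\ge9+\varphi(f)$. On the other hand,
\[
\HH(e_n,0)+\varphi(e_n)<5<9+\varphi(f),
\]
so $0$ is a subsolution at level $9+\varphi(f)$, which is therefore critical. There are no rest edges, and $f$ is the only tight edge. Consequently no potential of norm less than $4$ produces a Mather measure.
\end{Example}

\begin{Remark}
On infinite graphs one can also consider the vertices through which there pass cycles of arbitrarily small length at the critical level. This is the Aubry set of \cite{Wang}, and the set of recurrent nodes of \cite{AGW}. It does not detect Mather measures: in Example \ref{fast} the lengths of the circuits $(e_n,f)$ tend to $0$. For the stable parameters constructed above, the subsolution $u+w$ is uniformly strict off $K$, so that all cycles of small enough length lie in $K$.
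\end{Remark}

\section{The role of the assumptions}\label{ssharp}

\subsection{Convexity}
In this subsection each $\HH(e,\cdot)$ is only assumed to be continuous, with $\liminf_{|p|\to\infty}\HH(e,p)/|p|>0$. The definitions of $\LL$, $\al$, $a_0$ and $\wt\al$ still make sense, the last one through the inequalities $\HH^\om(e,du(e))\le a$. The convex envelope $\wh\HH(e,\cdot)$ satisfies {\bf (H1)} and {\bf (H2)}, and it has the same minimum and the same Lagrangian as $\HH(e,\cdot)$. By Theorem \ref{main}, $\al$ is the critical value of $\wh\HH$, and so $\al\le\wt\al$. We write $S(e,a)\subseteq\wh S(e,a)$ for the $a$--sublevels of $\HH(e,\cdot)$ and $\wh\HH(e,\cdot)$, and $\wh\si(e,a):=\max\wh S(e,a)$.

An edge is a {\it bridge} if it lies on no proper circuit. The {\it series class} of any other edge $e$ is the intersection of the proper circuits containing $e$. Suppose that $f\ne\pm e$ and that all these circuits contain $f$ or $-f$. Then the removal of $\pm e$ and $\pm f$ cuts $\G$ into two parts, and every circuit crosses this cut equally often in the two directions. From this we get the following standard facts.
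\begin{itemize}
\item[--] The series classes partition the edges that are not bridges into finite sets. If $\Sigma$ is a class, then $-\Sigma$ is a different class.
\item[--] A proper circuit that meets a class contains it.
\item[--] An edge outside $\Sigma\cup-\Sigma$ that is not a bridge lies on a proper circuit avoiding $\Sigma\cup-\Sigma$.
\end{itemize}

\begin{Theorem}\label{nonconvex}
We have $\al(c)=\wt\al(c)$ for all $c\in H^1(\G,\R)$ if and only if
\begin{equation}\label{series}
\sum_{e\in\Sigma}S(e,a)=\sum_{e\in\Sigma}\wh S(e,a)
\end{equation}
for all series classes $\Sigma$ and all real $a\ge a_0$, the sums being Minkowski sums.
\end{Theorem}

\begin{proof}
Assume \eqref{series}, and let $a:=\al(c)$ be finite. There is a representative $\om$ with $\om(e)\in\wh S(e,a)$ for all $e$. In one class $\Sigma$ of each pair $\pm\Sigma$, replace the values $\om(e)$ by elements of $S(e,a)$ with the same sum. On the bridges, replace them by minimizers of $\HH(e,\cdot)$. Do so consistently with $\om(-e)=-\om(e)$. The sums along circuits are unchanged, so the new cochain still represents $c$. For it, $0$ is a subsolution of $\HH$ at level $a$. Thus $\wt\al(c)\le\al(c)$.

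Conversely, assume $\al=\wt\al$. Fix $\Sigma$, $a\ge a_0$, and $p_e\in\wh S(e,a)$ for $e\in\Sigma$. Let $\xi$ be a proper circuit containing $\Sigma$. For each edge of $\xi\setminus\Sigma$, choose a proper circuit through it that avoids $\Sigma\cup-\Sigma$. These circuits form a finite graph without bridges. Robbins' theorem \cite{Robbins} states that a finite connected graph without bridges has a strongly connected orientation. Applying it to each component, we get a union of circuits $F$, disjoint from $-F$ and from $\pm\Sigma$, with $\xi\setminus\Sigma\subseteq F\cup-F$.

Let $\om$ be the cochain equal to $p_e$ on $\Sigma$, to $\wh\si(\cdot,a)$ on $F$, and to a minimizer of $\HH(e,\cdot)$ on the edges outside $\pm\Sigma$ and $\pm F$. Its class $c$ has $\al(c)\le a$. Hence there are functions $u_n$ with $\HH^\om(e,du_n(e))\le a+1/n$ for all $e$. For $f\in F$,
\[
du_n(f)\le\wh\si(f,a+1/n)-\wh\si(f,a)\longrightarrow0.
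\]
Since $du_n$ has zero sum along the circuits in $F$, it follows that $du_n\to0$ on $F\cup-F$. Summing along $\xi$, we get $\sum_{e\in\Sigma}du_n(e)\to0$. The numbers $p_e+du_n(e)\in S(e,a+1/n)$ are bounded. Along a subsequence they converge to elements of $S(e,a)$ whose sum is $\sum_{e\in\Sigma}p_e$. This proves \eqref{series}.
\end{proof}

\begin{Remark}
Suppose that $\HH$ is quasiconvex, as in \cite{SS18}, or that all series classes are singletons. Then \eqref{series} amounts to $S(e,a)=\wh S(e,a)$ for each $e\in\Sigma$, since nested compact intervals with equal sums coincide. In these cases the duality holds in all classes if and only if, on every edge that is not a bridge, $\HH(e,p)=\wh\HH(e,p)$ whenever $\HH(e,p)>a_0$.
\end{Remark}

\subsection{Coercivity and first moments}

\begin{Example}\label{noncoercive}
Convexity alone is not sufficient. Take two vertices $x$, $y$ and edges $e_n$ from $x$ to $y$ for $n\ge1$, with $\HH(e_n,p)=\max\{p+n,0\}$. A subsolution at level $a$ for $\om=0$ would satisfy $u(y)-u(x)\le a-n$ for all $n$, so $\wt\al(0)=+\infty$. However, $\LL(-e_n,q)=+\infty$ for $q>0$. A closed measure of finite action has thus no flux from $y$ to $x$, and hence no flux at all. Since $\LL(e_n,0)=0$, we get $\al(0)=0$.
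\end{Example}

\begin{Example}
The summability of the flux cannot be removed from the definition of closed measure. Let $\VV=\Z$, with edges $e_n$ from $n$ to $n+1$, and let $\HH(e_n,p)=p^2/2$. There is only one cohomology class, and its critical value is $0$. Choose $q_n>0$ with $\sum_n1/q_n=1$. The probability measure $\mu=\sum_nq_n^{-1}\de(e_n,q_n)$ has flux $1$ on every $e_n$, so that inflow equals outflow at each vertex. Yet $\int\LL^\om\,d\mu=-1$ if $\om(e_0)=q_0/2+1$ and $\om(e_n)=q_n/2$ for $n\ne0$.
\end{Example}

\appendix

\section{Hamiltonians coming from networks}\label{anet}

Regard each edge $e$ as an arc parametrized by $[0,1]$. Let it carry a continuous Hamiltonian $H_e(s,p)$, convex and coercive in $p$, with $H_{-e}(s,p)=H_e(1-s,-p)$. A subsolution on the network at level $a$, for a cochain $\om$, is a function whose restriction $w_e$ to each arc is Lipschitz and satisfies $H_e(s,w_e'+\om(e))\le a$ almost everywhere. We define
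\[
\HH(e,p):=\inf\Big\{\operatorname*{ess\,sup}_{s}H_e(s,v(s))\ \Big|\ v\in L^\infty(0,1),\ \int_0^1v\,ds=p\Big\}
\]
and $\si_e^+(s,a):=\max\{p\mid H_e(s,p)\le a\}$. The second formula in the next statement shows that $\HH$ extends the reduction used in \cite[Appendix A]{SS}. We do not require $\min_pH_e(s,p)$ to be constant in $s$.

\begin{Proposition}
The Hamiltonian $\HH$ satisfies {\bf (H1)} and {\bf (H2)}, with
\[
a_e=\max_s\min_pH_e(s,p),\qquad\si(e,a)=\int_0^1\si^+_e(s,a)\,ds.
\]
Its subsolutions are the traces on $\VV$ of the subsolutions on the network. In particular, $\al$ is the critical value of the network.
\end{Proposition}

\begin{proof}
The function $\HH(e,\cdot)$ is finite and convex by its definition. Given $s_0$ and $a$, choose $R$ with $H_e(s_0,\pm R)>\max\{a,H_e(s_0,0)\}$. This persists for $s$ near $s_0$, and by convexity $H_e(s,p)>a$ for such $s$ and $|p|\ge R$. Hence the sublevels of $H_e$ in $[0,1]\times\R$ are compact, and $s\mapsto\min_pH_e(s,p)$ is continuous. Let $\bar a$ be its maximum.

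For $a<\bar a$, no $v$ satisfies $H_e(s,v(s))\le a$ almost everywhere. For $a\ge\bar a$ this constraint reads
\[
-\si^+_{-e}(1-s,a)\le v(s)\le\si^+_e(s,a),
\]
and the two bounds are bounded measurable functions. The means of the admissible $v$ thus fill the compact interval between the integrals of the bounds. By monotone convergence its endpoints are right continuous in $a$. So the infimum defining $\HH$ is attained, and this interval is the $a$--sublevel of $\HH(e,\cdot)$. This gives {\bf (H2)} and the two formulas. The statement on subsolutions follows by taking $v=w_e'+\om(e)$.
\end{proof}

\begin{Example}
For $H_e(s,p)=p^2/2+U_e(s)$ we find $a_e=\max U_e$ and $\si(e,a)=\int_0^1\sqrt{2(a-U_e)}\,ds$. Unless $U_e$ is constant, $\HH(e,\cdot)$ has an interval of minimizers and is not strictly convex. The right derivative of $\si(e,\cdot)$ at $a_e$ is $\int_0^1(2(a_e-U_e))^{-1/2}\,ds$. A rest edge is therefore passable exactly when this integral, which is the time needed to cross the arc with energy $a_e$, is finite.
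\end{Example}

\section{Proof of Theorem \ref{dec}}\label{adec}

We start with the decomposition of the flux, for which see also \cite{GV, BFG}.

\begin{Lemma}\label{flow}
Every balanced function $m$ is a countable sum $\sum_kt_k\one_{\xi_k}$, with $t_k>0$ and $\xi_k$ circuits.
\end{Lemma}

\begin{proof}
We first show that if $m\ne0$, then $\{m>0\}$ contains a circuit. Let $m(e)>0$. Let $W$ consist of $\te(e)$ and of the vertices reached from it along edges in $\{m>0\}$. No such edge leaves $W$. Since $\sum m\,d\one_W=0$, no such edge enters $W$ either, and so $\oo(e)\in W$. This yields a cycle in $\{m>0\}$, and hence a circuit.

The set $\{m>0\}$ is countable, so the circuits contained in it can be listed as $\xi_1,\xi_2,\dots$. Put $m_0:=m$ and
\[
t_k:=\min_{\xi_k}m_{k-1},\qquad m_k:=m_{k-1}-t_k\one_{\xi_k}.
\]
The $m_k$ decrease to a function $m_\infty\ge0$, which is balanced by dominated convergence and vanishes at some edge of each $\xi_k$. By the first part, $m_\infty=0$. It remains to discard the terms with $t_k=0$.
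\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{dec}}]
Let $\mu\in\bM$ and $m:=m_\mu$. When $m(e)>0$, let $\pi_e$ be the probability measure $q\,\mu/m(e)$ on $\{e\}\times(0,+\infty)$. By Lemma \ref{flow}, the restriction of $\mu$ to $\{q>0\}$ is
\[
\sum_em(e)\,q^{-1}\pi_e=\sum_kt_k\sum_{e\in\xi_k}q^{-1}\pi_e=\sum_k\int\mu_{\xi_k,\mathbf q}\,d\nu_k(\mathbf q),
\]
where $\nu_k:=t_k\,T(\mathbf q)\bigotimes_{e\in\xi_k}\pi_e$. Comparing total masses shows that the $\nu_k$ are finite. The restriction of $\mu$ to $\{q=0\}$ is a countable sum of atoms, and (i) follows.

Now let $\mu$ be irreducible. Any nonzero measure $\nu\le\mu$ with balanced flux is proportional to $\mu$, since $\mu-\nu$ also has balanced flux. If $\mu$ charges some $(e,0)$, this gives $\mu=\de(e,0)$. Otherwise take a circuit $\xi$ in $\{m>0\}$ and, for $e\in\xi$, Borel sets $B_e\subseteq\{e\}\times(0,+\infty)$ with $\pi_e(B_e)>0$. For small $t>0$ the measure
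\[
\nu:=t\sum_{e\in\xi}\frac{\one_{B_e}}{\pi_e(B_e)}\,q^{-1}\pi_e
\]
satisfies $\nu\le\mu$ and has flux $t\one_\xi$. It is thus proportional to $\mu$, and $\pi_e(B_e)=1$. Since the $B_e$ were arbitrary, each $\pi_e$ is a Dirac mass, and $\mu=\mu_{\xi,\mathbf q}$ for some $\mathbf q$.

Conversely, $\de(e,0)$ is clearly extremal. A closed measure carried by the atoms of $\mu_{\xi,\mathbf q}$ has constant flux along $\xi$. Its weights are then proportional to $1/q_i$, and it equals $\mu_{\xi,\mathbf q}$. So $\mu_{\xi,\mathbf q}$ is extremal as well.
\end{proof}

\end{document}
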